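\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{Step #1}} }

\begin{document}
\title{\bf Embedding solvable groups in strongly monomial and supermonomial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dade showed that every finite solvable group is a subgroup of a monomial group, and Bakshi and Kaur showed that the larger group can be taken to be generalized strongly monomial. We prove that it can be taken to be both strongly monomial and supermonomial, with the same prime divisors and the same derived length (or the same Fitting length) as the given group. We also construct a monomial group which is not generalized strongly monomial.
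\end{abstract}

\section{Introduction}
All groups other than Galois groups are finite, and characters are complex. An irreducible character is \emph{monomial} if it is induced from a linear character, and \emph{supermonomial} if every character inducing it is monomial. A group is given either name when all its irreducible characters have the property. By a theorem of Dade (\cite{IS}, Theorem 9.7), every solvable group is a subgroup of a monomial group. Isaacs conjectured that monomial groups of odd order are supermonomial. Huang and Hua \cite{HH} recently proved this for Fitting length at most 3 and disproved it for Fitting length 4.

Other refinements of monomiality come from rational group algebras. Olivieri, del R\'{\i}o and Sim\'on \cite{OdRS} introduced strongly monomial groups, described the simple components of their rational group algebras, and proved that abelian-by-supersolvable groups are of this kind. Bakshi and Kaur \cite{BK1} introduced the larger class of generalized strongly monomial groups. In \cite{BK2} they showed that this class contains the supermonomial groups and, as their main theorem, that every solvable group embeds in one of its members. Sections 3 and 4 place the embedding in both of the smaller classes at once (Theorem \ref{t1}):
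\begin{quote}\it
Every finite solvable group $G$ is a subgroup of a group $W$ which is strongly monomial and supermonomial. One can arrange that $|W|$ and $|G|$ have the same prime divisors, and that $W$ has the derived length of $G$ or, if preferred, the Fitting length of $G$.
\end{quote}
No overgroup can have fewer primes or smaller length. The group $W$ is an iterated wreath product, as in Dade's proof, and the result applies in particular to the group used by Dade and in \cite{BK2}.

The embedding theorem of \cite{BK2} would follow from Dade's if every monomial group were generalized strongly monomial. Bakshi and Garg \cite{BG} record that no example to the contrary was known. Section 5 provides one (Theorem \ref{t3}):
\begin{quote}\it
There is a monomial group which is not generalized strongly monomial.
\end{quote}
Our example has even order, so it does not settle the odd order case, which is Question 3 of \cite{BK2}. In section 6 we deduce from \cite{HH} that Question 2 of \cite{BK2} has a negative answer, and we list what remains open.

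\section{Background on strong Shoda pairs and Galois conjugation}
Let $\G$ be the Galois group over $\Q$ of the field generated by all roots of unity. It acts on characters, and its action commutes with induction and conjugation. A \emph{pair} $(H,\theta)$ consists of a subgroup $H$ and $\theta\in\I(H)$; it is \emph{linear} if $\theta$ is. Let $e(\theta)$ be the primitive central idempotent of $\mathbb{C}H$ belonging to $\theta$, and $e_\Q(\theta)$ the sum of its distinct Galois conjugates. We use Clifford theory, Gallagher's theorem, Mackey's formula and coprime action \cite{IM} freely.

\begin{defi}[\cite{OdRS,BK1}]
Let $(H,\lambda)$ be a linear pair with $\lambda^G$ irreducible, and let $K=\ker\lambda$. Then $(H,K)$ is a strong Shoda pair if $H\unlhd N_G(K)$ and $e_\Q(\lambda)e_\Q(\lambda)^g=0$ for $g\notin N_G(K)$. A chain $H=H_0\le\dots\le H_n=G$ is a strong inductive chain if, for each $i<n$, $H_i$ is normal in the centralizer of $e_\Q(\lambda^{H_i})$ in $H_{i+1}$ and the distinct $H_{i+1}$-conjugates of this idempotent are orthogonal.
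\end{defi}

A character is \emph{strongly monomial} if it is of the form $\lambda^G$ for a strong Shoda pair, and \emph{generalized strongly monomial} if it is of the form $\lambda^G$ with a strong inductive chain. A group is so called if all its irreducible characters are. We first remove the idempotents from these definitions.

\begin{defi}
A pair $(H,\theta)$ with $\theta^G$ irreducible is stable in $G$ if, for every $\sigma\in\G$ fixing $\theta^G$, there is $g\in N_G(H)$ with $\theta^g=\sigma\theta$.
\end{defi}

\begin{lemma}\label{stable}
Let $(H,\lambda)$ be a linear pair with $\lambda^G$ irreducible. A chain $H=H_0\le\dots\le H_n=G$ is a strong inductive chain if and only if each $(H_i,\lambda^{H_i})$ is stable in $H_{i+1}$. Also, $(H,\ker\lambda)$ is a strong Shoda pair if and only if $(H,\lambda)$ is stable in $G$.
\end{lemma}
\begin{proof}
Take any pair $(H,\theta)$ with $\chi=\theta^G$ irreducible. Put $e=e_\Q(\theta)$ and, for $g\in G$, put $D=H\cap H^g$. Multiplication embeds $\mathbb{C}H\otimes_{\mathbb{C}D}\mathbb{C}H^g$ in $\mathbb{C}G$. Hence $e(\sigma\theta)e(\theta^g)\ne0$ exactly when
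\begin{equation}\label{e1}
\langle(\sigma\theta)_D,(\theta^g)_D\rangle\ne0 ,
\end{equation}
and $ee^g\ne0$ exactly when (\ref{e1}) holds for some $\sigma$. By Mackey's formula, the elements $g$ satisfying (\ref{e1}) form one double coset of $H$ if $\sigma\chi=\chi$, and there are none otherwise. Therefore $(H,\theta)$ is stable if and only if every $g$ with $ee^g\neq0$ normalizes $H$. For $g\in N_G(H)$, the idempotents $e$ and $e^g$ are equal or orthogonal. This proves the first assertion.

Now let $\theta=\lambda$ and $K=\ker\lambda$. A strong Shoda pair clearly satisfies the criterion just found. Conversely, if $(H,\lambda)$ is stable and $ee^g\ne0$, then $g$ normalizes $H$ and, by (\ref{e1}), also $K$. If $g\in N_G(K)$, then $\lambda_D$ and $(\lambda^g)_D$ have the same kernel, so they are Galois conjugate. Thus $ee^g\ne0$, and $g$ normalizes $H$.
\end{proof}

\section{Embedding a solvable group in a strongly monomial group}
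If $B$ acts on a finite set $\Omega$, write $A\wr_\Omega B=A^\Omega\rtimes B$. We omit $\Omega$ for the regular action.

\begin{theorem}\label{t1}
Let $1=G_0\unlhd G_1\unlhd\dots\unlhd G_n=G$ have nilpotent factors $F_i=G_i/G_{i-1}$. Then $G$ embeds in $W=(\cdots(F_1\wr F_2)\wr\cdots)\wr F_n$, and $W$ and all its Hall subgroups are strongly monomial and supermonomial. The orders of $W$ and $G$ have the same prime divisors. For the derived series, $W$ has the derived length of $G$; for the Fitting series, it has the Fitting length of $G$.
\end{theorem}

Supermonomiality is proved in section 4. Strong monomiality comes from the next proposition. Its case $A=1$ is the theorem of \cite{OdRS} on abelian-by-supersolvable groups.

\begin{prop}\label{p1}
If $A$ is strongly monomial and $B$ is abelian-by-supersolvable, then $A\wr_\Omega B$ is strongly monomial for every finite $B$-set $\Omega$.
\end{prop}

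We need an equivariant form of the usual proof that $B$ is monomial. The group $B\times\G$ acts on the pairs in $B$.

\begin{lemma}\label{equiv}
Let $(T,\beta)$ be a pair in an abelian-by-supersolvable group $B$, with stabilizer $X$ in $B\times\G$. Then $\beta$ is induced from a linear pair whose $T$-conjugacy class is $X$-invariant.
\end{lemma}
\begin{proof}
Use induction on $|T|$, and assume $\beta(1)>1$. The projection $B_1$ of $X$ to $B$ contains $T$ and normalizes $T$ and $\ker\beta$. Write bars for images modulo $\ker\beta$. Let $\bar A\unlhd\bar B_1$ be abelian with supersolvable quotient. If $\bar A\cap\bar T\not\le Z(\bar T)$, put $\bar M=\bar A\cap\bar T$. Otherwise the $\bar B_1$-chief factors of $\bar T/Z(\bar T)$ have prime order, and we take an invariant subgroup $\bar M/Z(\bar T)$ of prime order. In both cases $\bar M$ is abelian, normal in $\bar B_1$ and not central in $\bar T$.

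A constituent $\nu$ of $\beta_M$ therefore has inertia group $T_\nu<T$. The group $X$ permutes these constituents and $T$ is transitive on them, so $X=X_\nu T$. Since $X_\nu$ stabilizes the Clifford correspondent of $\beta$ over $\nu$, the inductive hypothesis for that character gives the required pair.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Choose a stable linear pair for one character in each Galois orbit of $\I(A)$, and use its Galois conjugates for the others. We obtain linear pairs $(H_\psi,\lambda_\psi)$ inducing the characters $\psi\in\I(A)$ such that
\begin{equation}\label{e2}
(H_\psi,\sigma\lambda_\psi)\text{ is $A$-conjugate to }(H_{\sigma\psi},\lambda_{\sigma\psi})\qquad(\sigma\in\G).
\end{equation}
Put $W=A\wr_\Omega B$. For $f:\Omega\to\I(A)$, let $B_f$ be its stabilizer, $H_f=\prod_iH_{f(i)}$ and $\lambda_f=\prod_i\lambda_{f(i)}$. For a linear pair $(S,\mu)$ in $B_f$, let $\mathcal P(f,S,\mu)$ be the linear pair formed by $H_fS$ and $hs\mapsto\lambda_f(h)\mu(s)$.

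The pair $\mathcal P(f,B_f,1)$ induces to $A^\Omega B_f$ an extension $\psi_f$ of $\prod_if(i)$, and $\mathcal P(f,S,\mu)$ induces $\psi_f\mu^{B_f}$. By the theorems of Clifford and Gallagher, the irreducible characters of $W$ are $\chi(f,\beta)=(\psi_f\beta)^W$ with $\beta\in\I(B_f)$, and $\chi(f,\beta)$ determines $(f,\beta)$ up to $B$-conjugacy.

Fix $\sigma$, and let $x_\psi\in A$ perform the conjugation in (\ref{e2}). The element $(x_{f(i)})_i$ of $A^\Omega$ centralizes $B_f$. Hence
\begin{equation}\label{e3}
\sigma\mathcal P(f,S,\mu)\text{ is $W$-conjugate to }\mathcal P(\sigma f,S,\sigma\mu).
\end{equation}
Given $(f,\beta)$, choose $(S,\mu)$ for $(B_f,\beta)$ by Lemma \ref{equiv}. Then $\mathcal P(f,S,\mu)$ induces $\chi(f,\beta)$, and $\sigma\chi(f,\beta)=\chi(\sigma f,\sigma\beta)$ by (\ref{e3}). Suppose $\sigma$ fixes $\chi(f,\beta)$. Then $(\sigma f,\sigma\beta)^b=(f,\beta)$ for some $b\in B$, so $(b,\sigma)$ stabilizes $(B_f,\beta)$. After multiplying $b$ by an element of $B_f$, we also have $(S,\sigma\mu)^b=(S,\mu)$. Now $b$ conjugates $\mathcal P(\sigma f,S,\sigma\mu)$ to $\mathcal P(f,S,\mu)$. By (\ref{e3}) this last pair is stable, and Lemma \ref{stable} applies.
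\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By the Kaloujnine--Krasner theorem, $G_i$ embeds in $G_{i-1}\wr F_i$, so $G$ embeds in $W$. The group $W$ has a normal series whose factors are direct powers of the $F_i$, which gives the statements on primes and lengths. A Hall $\pi$-subgroup of $W$ is conjugate to the iterated wreath product of the Hall $\pi$-subgroups of the $F_i$, each acting on the set $F_i$. It is strongly monomial by Proposition \ref{p1} and supermonomial by Theorem \ref{t2} below.
\end{proof}

\section{Supermonomial wreath products}
\begin{theorem}\label{t2}
If $F_1,\dots,F_n$ are nilpotent, then every iterated wreath product $W=(\cdots(F_1\wr_{\Omega_2}F_2)\cdots)\wr_{\Omega_n}F_n$ is supermonomial.
\end{theorem}

We use the following facts about $\pi$-special characters of a solvable group $G$; see \cite{IS}, Chapters 2 and 3, and \cite{I86}.
\begin{description}
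\item[(F1)] A primitive character is the product of a primitive $\pi$-special and a primitive $\pi'$-special character.
\item[(F2)] The constituents of a $\pi$-special character on a normal subgroup $N$ are $\pi$-special. If $G/N$ is a $\pi'$-group, an invariant $\pi$-special character of $N$ has a unique $\pi$-special extension to $G$.
\item[(F3)] If $|G:H|$ is a $\pi'$-number, restriction maps the $\pi$-special characters of $G$ injectively to those of $H$. A $\pi$-special character of $H$ which extends to $G$ has a $\pi$-special extension. (Restrict any extension to the $\pi$-elements and take the $\pi$-special lift of this irreducible partial character.)
\item[(F4)] If $|G:H|$ is a $\pi$-number, there is a linear character $\delta$ of $H$ with $\delta^2=1$, trivial when $2\in\pi$, with the following property: if $\alpha$ is $\pi$-special and $(\delta\alpha)^G$ is irreducible, then $(\delta\alpha)^G$ is $\pi$-special.
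\end{description}
We also use a theorem of Dade \cite{D2}, in the form given in \cite{IS}, Theorem 9.14 and Chapter 10.
\begin{description}
\item[(F5)] A monomial irreducible character of a solvable group is supermonomial if its degree is a power of an odd prime.
\end{description}

The group $W$ has a normal series $1=W_0\le\dots\le W_n=W$. Here $W_i$ is the direct product of copies $W_v$ of the wreath product of $F_1,\dots,F_i$, indexed by $v\in\Delta_i=\Omega_{i+1}\times\dots\times\Omega_n$. These factors are permuted by $W$, and the stabilizer of $v$ induces inner automorphisms on $W_v/(W_v\cap W_{i-1})\cong F_i$. Call $H\le W$ \emph{closed} if
\[H\cap W_i=\prod_{v\in\Delta_i}(H\cap W_v)\qquad(1\le i\le n).\]
Conjugates, intersections and Sylow subgroups of closed subgroups are closed.

\begin{lemma}\label{closed}
Closed subgroups of $W$ are monomial.
\end{lemma}
\begin{proof}
Let $H$ be closed and $\theta\in\I(H)$ nonlinear. It suffices to induce $\theta$ from a proper closed subgroup. Consider subgroups $R\unlhd H$ which, for some $i$, satisfy $H\cap W_{i-1}\le R\le W_i$ and $R=\prod_{v\in\Delta_i}(R\cap W_v)$. The inertia group in $H$ of an irreducible character of $R$ is closed: it contains $H\cap W_{i-1}$, and for $j\geq i$ an element of $H\cap W_j$ fixes the character exactly when each of its components does. So suppose that every such $\theta_R$ is homogeneous.

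Take the least $i$ with $H\cap W_i\not\le Z(\theta)$. The constituent $\prod_v\theta_v$ of $\theta$ on $H\cap W_i$ is $H$-invariant, and some $\theta_v$ is nonlinear. Then $(H\cap W_v)/Z(\theta_v)$ is a nontrivial section of $F_i$. Since $F_i$ is nilpotent, it has a subgroup $R_v/Z(\theta_v)$ of prime order invariant under the stabilizer of $v$ in $H$. The group $R_v/\ker\theta_v$ is abelian and does not act by scalars, so $\theta_v$ is not homogeneous on $R_v$. The group generated by $H\cap W_{i-1}$ and the $H$-conjugates of $R_v$ contradicts our supposition.
\end{proof}

The next lemma moves a pair towards a closed subgroup. Its device of inducing one special factor while extending the other is taken from the proof of Theorem 3.4 of \cite{HH}.

\begin{lemma}\label{grow}
Let $U\le W$ be not closed. Let $\theta=\alpha\beta\in\I(U)$, where $\alpha$ is $p$-special, $\beta$ is $p'$-special and $\theta^W$ is irreducible. Then there are $U<U'\le W$ and a linear character $\delta$ of $U$ with $\delta^2=1$ such that $\theta^{U'}=\alpha'\beta'$, with $\alpha'$ $p$-special and $\beta'$ $p'$-special, and either
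\begin{description}
\item[(a)] $|U':U|$ is a power of $p$ and $\alpha'=(\delta\alpha)^{U'}$; or
\item[(b)] $|U':U|$ is prime to $p$ and $\alpha'_U=\delta\alpha$.
\end{description}
\end{lemma}
\begin{proof}
Take the least $i$ at which $U$ fails to be closed, and put $K_0=U\cap W_{i-1}$. The group $(U\cap W_i)/K_0$ is nilpotent. For some prime $r$, the preimage $I$ of its Sylow $r$-subgroup is smaller than the product $K$ of the projections of $I$ to the $W_v$, $v\in\Delta_i$. Then $U$ normalizes $K$; put $U'=UK$. Since $K_0$ is the product of its own projections, $K_0\unlhd U'$, $K/K_0$ is an $r$-group, $U\cap K=I$, and $K$ fixes every $I$-invariant member of $\I(K_0)$.

Let $\pi$ be whichever of $\{p\}$ and $p'$ contains $r$. Write $\theta=\theta_\pi\theta_{\pi'}$, and take $\delta$ from (F4) for $U\le U'$. The character $\xi=\delta\theta_{\pi'}$ is $\pi'$-special. A constituent $\eta$ of $\xi_I$ restricts irreducibly to $K_0$, and this restriction is $K$-invariant. Its $\pi'$-special extension $\hat\eta$ to $K$ extends $\eta$ and has the same stabilizer $U_\eta$ in $U$, by uniqueness. Restriction is then a bijection $\I(U_\eta K\,|\,\hat\eta)\to\I(U_\eta\,|\,\eta)$ (\cite{IS}, Lemma 2.11). So the Clifford correspondent of $\xi$ extends to $U_\eta K$, and inducing to $U'$ gives an extension of $\xi$.

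By (F3), $\xi$ has a $\pi'$-special extension $\xi'$. Now $\theta^{U'}=(\delta\theta_\pi)^{U'}\xi'$ is irreducible, so its first factor is irreducible, and is $\pi$-special by (F4).
\end{proof}

For the prime 2, where (F5) fails, we need an invariant of characters of 2-groups. It is in the spirit of the symplectic modules of \cite{D2,DL}, but it retains their hyperbolic parts.

Let $C$ be a solvable group of odd order. Write $[X]$ for the class of a module $X$ in the Grothendieck group $\mathcal R$ of $\F_2C$-modules, and $*$ for duality. Let $C$ act on a 2-group $P$ and fix $\psi\in\I(P)$. Let $P_0\unlhd P$ be $C$-invariant with $A=P/P_0$ elementary abelian. By coprime action, $\psi_{P_0}$ has a $C$-invariant constituent $\varphi$, unique up to $C_P(C)$-conjugacy. Let $T\le A$ be its stabilizer. Commutators in a projective extension of $\varphi$ define a $C$-invariant alternating form on $T$; let $R=T^\perp$ be its radical.

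We recall three facts from Clifford theory (\cite{IM}, Chapter 11). The characters in $\I(P\,|\,\varphi)$ correspond bijectively to the extensions of $\varphi$ to the preimage of $R$. Consequently $R$ is the common kernel of those $\omega\in\I(A)$ with $\omega\psi=\psi$. An extension of $\varphi$ to the preimage of a subgroup $R_1\le T$ has stabilizer $R_1^\perp$ in $T$. Put
\[d(\psi,P_0)=[A/T]+[A/R]^*.\]

\begin{lemma}\label{inv}
There are classes $c(\psi)\in\mathcal R$, zero for linear $\psi$, such that $c(\psi)=c(\varphi)+d(\psi,P_0)$ in every situation as above. If $P$ is a closed subgroup of $W$ and $C\le N_W(P)$, then $c(\psi)\in2\mathcal R$.
\end{lemma}
\begin{proof}
Put $c=0$ for the trivial group, and define $c$ recursively by the stated formula with $P_0$ the Frattini subgroup. For linear $\psi$ we have $T=R=A$, so $c(\psi)=0$. Let $P_0\le P_1<P$ be $C$-invariant, let $\varphi_1$ be a $C$-invariant constituent of $\psi_{P_1}$, and take $\varphi$ under $\varphi_1$. By induction, it suffices to show that $d(\varphi_1,P_0)+d(\psi,P_1)=d(\psi,P_0)$.

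Put $B=P_1/P_0$, $T_1=B\cap T$ and $R_1=T_1\cap T_1^\perp$. The facts recalled above give
\[d(\varphi_1,P_0)=[B/T_1]+[B/R_1]^*,\qquad d(\psi,P_1)=[A/(B+R_1^\perp)]+[A/(B+R)]^*.\]
We have $B\cap R_1^\perp=T_1$ and $R_1\cap R=B\cap R$. So the unstarred terms add up to
\[[A/R_1^\perp]=[A/T]+[R_1/(B\cap R)]^*.\]
Adding the starred terms gives $[A/T]+[A/R]^*$, as required.

Now let $P$ be closed. For $v\in\Delta_i$, the stabilizer of $v$ in $C$ centralizes $(P\cap W_v)/(P\cap W_v\cap W_{i-1})$, because $F_i$ is nilpotent. Hence the series $(P\cap W_i)_i$ refines to a $C$-invariant subnormal series with steps of the form $\prod_vX_v\unlhd\prod_vY_v$, where $|Y_v:X_v|\le2$. Consider such a step and a $C$-invariant character $\prod_v\psi_v$ of the larger group. Both $T$ and $R$ are the sum of those $Y_v/X_v$ for which $\psi_v$ is irreducible on $X_v$. Thus $A/T$ is a permutation module, hence self-dual, and $d=2[A/T]$.
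\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\theta\in\I(U)$ be primitive with $\theta^W$ irreducible. We must show that its $p$-special factor $\alpha$ is linear for every prime $p$. Repeated use of Lemma \ref{grow} gives a chain $U=U_0<\dots<U_m$ with $U_m$ closed, $p$-special characters $\alpha=\alpha_0,\dots,\alpha_m$, and sign characters $\delta_0,\dots,\delta_{m-1}$.

\step{1} \emph{If $p$ is odd, then $\alpha$ is linear.}

By Lemma \ref{closed}, $\alpha_m$ is monomial. Suppose $\alpha_{i+1}$ is induced from a linear character of a subgroup $H$. In case (a), $\alpha_i$ is monomial by (F5). In case (b), $H$ and $U_i$ have coprime indices in $U_{i+1}$, so $\alpha_i$ is monomial by Mackey's formula. Thus $\alpha$ is monomial and primitive, hence linear.

From now on let $p=2$, and suppose that $\alpha(1)>1$.

\step{2} \emph{Passage to a closed $2$-group.}

Choose Sylow 2-subgroups $S=S_0\le\dots\le S_m$ of the $U_i$. In both cases of Lemma \ref{grow}, $(\alpha_{i+1})_{S_{i+1}}$ is induced from $(\delta_i\alpha_i)_{S_i}$. Multiply $\alpha$ by the restrictions to $U$ of all the $\delta_i$. It remains primitive and 2-special, and now $(\alpha_S)^{S_m}=(\alpha_m)_{S_m}$, which is irreducible by (F3).

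Put $\bar U=U/\ker\alpha$. By (F2), its Fitting subgroup $F$ is a 2-group. By primitivity, its abelian normal subgroups are central. It follows in the usual way that $V=F/Z(F)$ is a nondegenerate symplectic $\F_2\bar U$-module with no nonzero isotropic submodule, and that the unique constituent of $\alpha_F$ is fully ramified over $Z(F)$ (\cite{IS}, Chapter 10). Let $M$ and $M_1$ be the preimages in $U$ of $F$ and of $O_{2'}(\bar U/F)$. As $\alpha$ is primitive and nonlinear, $\bar U\ne F$, so $M_1>M$. Since $C_{\bar U}(F)\le F$, we get $V_1:=[V,M_1]\ne0$.

Let $P=S\cap M$ and $N=N_U(P)\ge S$. By the Frattini argument, $N$ maps onto $\bar U$. Let $C$ be a Hall $2'$-subgroup of $N$, and $Q=C\cap M_1$. Then $PQ=N\cap M_1\unlhd N$ and $V_1=[V,Q]$.

Let $P^*$ be the smallest closed subgroup containing $P$. It lies in $S_m$ and is normalized by $N$. The normal 2-subgroup $N\cap P^*$ of $N$ lies in both $S$ and $M$, so it equals $P$. Therefore $(\alpha_N)^{NP^*}$ restricts on $SP^*$ to $(\alpha_S)^{SP^*}$, and so it is irreducible.

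Choose an $N$-invariant series $P=P_0\unlhd\dots\unlhd P_l=P^*$ whose factors $A_i=P_{i+1}/P_i$ are irreducible $\F_2N$-modules. Let $\varphi_0$ be the unique constituent of $\alpha_P$. By coprime action, choose $C$-invariant characters $\varphi_{i+1}\in\I(P_{i+1}\,|\,\varphi_i)$. Let $T_i\le A_i$ be the stabilizer of $\varphi_i$.

\step{3} \emph{$Q$ centralizes $T_i$.}

By (F3) and (F4), each $(\alpha_N)^{NP_i}$ is 2-special. So are its constituents on the normal subgroup $P_iQ$, and one of them, say $\hat\varphi_i$, extends $\varphi_i$. By Mackey's formula, the constituents of $\hat\varphi_i^{\,P_{i+1}Q}$ lie under $(\alpha_N)^{NP_{i+1}}$. They are therefore 2-special, and restrict to distinct irreducible characters of $P_{i+1}$. Hence
\[\langle\hat\varphi_i^{\,P_{i+1}Q},\hat\varphi_i^{\,P_{i+1}Q}\rangle=\langle\varphi_i^{P_{i+1}},\varphi_i^{P_{i+1}}\rangle=|T_i|.\]
Mackey's formula writes the left side as a sum over the $Q$-orbits on $A_i$. An orbit contributes at most 1, and contributes 0 unless it lies in $T_i$. So all $Q$-orbits on $T_i$ are trivial.

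\step{4} \emph{The contradiction.}

Full ramification gives $c(\varphi_0)=[V]$. By Lemma \ref{inv},
\[[V]+\sum_id(\varphi_{i+1},P_i)=c(\varphi_l)\in2\mathcal R .\]
Discard the composition factors centralized by $Q$. By step 3, this leaves $[V_1]+[X]+[X]^*\in2\mathcal R$, where $X=\bigoplus_i[A_i,Q]$. Here $X$ is an $N$-module, since $P$ acts trivially on each $A_i$ and $PQ\unlhd N$.

The trace function of $V_1\oplus X\oplus X^*$ thus vanishes on $C$. It vanishes on $N$, because an element has the same trace as its odd part, which is conjugate into $C$. The trace functions of the irreducible $\F_2N$-modules are linearly independent (\cite{IM}, Corollary 9.22). So every self-dual irreducible $\F_2N$-module has even multiplicity in $V_1$.

Having no nonzero isotropic submodule, $V_1$ is an orthogonal sum of nondegenerate irreducible submodules. These are self-dual, so two of them are isomorphic. Identify these two. Their forms are related by $f'(x,y)=f(\kappa x,y)$, where $\kappa$ lies in the endomorphism field and is self-adjoint. The unique square root of $\kappa$ is also self-adjoint, so it is an isometry between the two summands. In characteristic 2 its graph is a nonzero isotropic submodule, a contradiction.
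\end{proof}

\section{A monomial group which is not generalized strongly monomial}
\begin{theorem}\label{t3}
There is a monomial $\{2,3,7\}$-group having a real irreducible character which is not generalized strongly monomial.
\end{theorem}

We first build a group $\Gamma$ with a real character induced from linear pairs of two kinds, only one of which admits a strong inductive chain. We then rule out that kind by tensoring with a representation of an extraspecial group. The building block, a dihedral group of order 14 acting on $2^{1+6}$, and the identification of centres come from Dade's example \cite{D1}.

\medskip\noindent\textbf{The group $\Gamma$.}
Let $O\cong S_4$ be the group of signed permutation matrices of determinant 1, acting irreducibly on $\F_3^3$, and let $\rho$ be its sign character. Define $t,b,k\in O$ by
\[tx=(-x_1,-x_3,-x_2),\qquad bx=(x_2,x_3,x_1),\qquad kx=(x_1,-x_2,-x_3),\]
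and put $v=(0,1,-1)$, $w=(1,1,1)$. The fixed space of $t$ is $\langle v\rangle$, the stabilizer of $v$ is $\langle t\rangle$, and
\[\rho(t)=-1,\quad kt=tk,\quad kv=-v,\quad tw=-w,\quad bw=w,\quad bv=v+w.\]
Let $D$ be dihedral of order 8, generated by involutions $a,d$, with centre $Z=\langle z\rangle$. Let $\epsilon$ be its linear character with $\epsilon(a)=-1$ and $\epsilon(d)=1$, and let $\zeta$ be the faithful linear character of $Z$. Let $R=O\times D$ act on $N=\F_3^3\oplus\F_3^3$, with $O$ acting diagonally, $a$ trivially and $d$ by exchanging the summands. Put $\Gamma=N\rtimes R$, and identify $\I(N)$ with $N$ by the dot product. Set
\[m_0=(v,0),\qquad n_0=\big((0,1,1),(1,0,0)\big),\qquad R_1=\langle t,a,z\rangle\cong C_2^3 .\]
Then $R_1$ is the stabilizer in $R$ both of $m_0$ and of the subgroup $\langle n_0\rangle$, and $t$ inverts $n_0$. The group
\[L=\langle n_0,ta,z\rangle\cong S_3\times C_2\]
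lies in $\Gamma_0=\ker(\rho\epsilon)$. The coset space $\Omega=\Gamma/L$ consists of two $\Gamma_0$-orbits, $\Omega_1=\Gamma_0/L$ and $\Omega_2$, each of size $2^33^6$. The number of fixed points of $n_0$ on $\Omega_1$ is $|N\langle ta,z\rangle:L|=3^5$.

\medskip\noindent\textbf{The group $G$.}
On the space of complex functions on $\F_8$, the translations and the multiplications by $x\mapsto(-1)^{\operatorname{Tr}(ux)}$, $u\in\F_8$, generate an extraspecial group $P$ of order $2^7$. Let $j$ be the permutation operator given by a generator of $\F_8^\times$, and let $s$ be the Fourier transform, with matrix $8^{-1/2}\big((-1)^{\operatorname{Tr}(xy)}\big)$. These real matrices normalize $P$, and $s^2=1$, $sjs=j^{-1}$, $\tr j=1$.

Call a subspace of a symplectic space \emph{Lagrangian} if it equals its own perpendicular. The translations and the multiplications give Lagrangians $\Lambda^+$ and $\Lambda^-$ of $P/\{\pm1\}$, preserved by $j$ and exchanged by $s$. On $P/\{\pm1\}$ the eigenvalues of $j$ are the six nontrivial seventh roots of unity, so its trace there is $1\in\F_2$.

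On $(\mathbb{C}^8)^{\otimes\Omega}$ the copies of $P$ generate an extraspecial group $E$, and $V=E/\{\pm1\}$ is the orthogonal sum of copies $V_o$, $o\in\Omega$, of $P/\{\pm1\}$. Let $j_i$ act as $j$ on the factors indexed by $\Omega_i$ and trivially on the others, and put $J=\langle j_1,j_2\rangle\cong C_7^2$. Let $g\in\Gamma$ act by permuting the factors, followed by $s^{\otimes\Omega}$ if $\epsilon(g)=-1$. This defines a group $E\rtimes(J\rtimes\Gamma)$ and a real character $\Phi$ of it which is irreducible on $E$. Note that $N$ centralizes $J$ and that every $\Gamma$-conjugate of $ta$ inverts $J$. Also $C_V(j_1j_2)=0$ and $\Phi(j_1j_2)=1$.

Let $G$ be the quotient obtained by identifying $-1\in E$ with $z$. Thus $G=EJ\Gamma$ and $E\cap J\Gamma=Z$. For $Z\le X\le J\Gamma$, Gallagher's theorem gives a bijection
\[\I(X\,|\,\zeta)\to\I(EX\,|\,\zeta),\qquad\beta\mapsto\Phi\beta,\]
which commutes with induction, $J\Gamma$-conjugation and complex conjugation.

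Finally, let $Z\le U\le\Gamma$, and let $C$ be a $JU$-invariant abelian group with $Z\le C\le E$. Then $C\unlhd EJU$ and $C=Z\times[C,J]$. The character $\mu_C=\zeta\times1$ is real, and its inertia group in $EJU$ is $C_E(C)JU$.

\begin{lemma}\label{lag}
Let $Z\le U\le\Gamma$. Then $V$ has a $JU$-invariant Lagrangian if and only if $U$ contains no $\Gamma$-conjugate of $L$.
\end{lemma}
\begin{proof}
Suppose that $\Lambda$ is a $JL$-invariant Lagrangian, and put $y=j_1n_0$. Since $V/\Lambda\cong\Lambda^*$ and $ta$ inverts $y$,
\[\tr(y|V)=\tr(y|\Lambda)+\tr(y^{-1}|\Lambda)=0 .\]
But each of the $3^5$ fixed points of $n_0$ in $\Omega_1$ contributes 1 to this trace, and those in $\Omega_2$ contribute 0. This contradiction proves one direction.

Now suppose $U$ contains no conjugate of $L$, and put $U_0=U\cap\Gamma_0$. It suffices to find a $JU_0$-invariant Lagrangian $\Lambda_i$ in $\bigoplus_{o\in\Omega_i}V_o$ for $i=1,2$. Indeed, we then take $\Lambda_1+\Lambda_2$ if $U=U_0$, and $\Lambda_1+u\Lambda_1$ if there is $u\in U\setminus U_0$.

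Let $\Omega'$ consist of the points of $\Omega_i$ whose stabilizer in $U_0$ lies in $\ker\epsilon$, and put $\Omega''=\Omega_i\setminus\Omega'$. On the orbit of a point $o\in\Omega'$, take the sum of the $U_0$-translates of $\Lambda^+\le V_o$. This selects exactly one of $\Lambda^\pm$ at each point of the orbit.

Suppose $\Omega''\neq\emptyset$. Then $U_0\not\le\ker\epsilon$, so the orbits in $\Omega'$ have even length and $|\Omega''|$ is even. The stabilizer $Q$ of a point of $\Omega''$ is a proper subgroup of a conjugate of $L$, contains $Z$, and is not in $\ker\epsilon$. Hence $|Q|=4$. If $Q$ is not a Sylow subgroup of $U_0$, an involution of $N_{U_0}(Q)/Q$ splits the orbit into pairs invariantly. The orbits with Sylow stabilizers are isomorphic and of odd length, so there is an even number of them and they can be matched with one another. Thus $\Omega''$ has a $U_0$-invariant partition into pairs $\{o,o'\}$. The diagonals of the spaces $V_o\oplus V_{o'}$ complete the Lagrangian.
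\end{proof}

\begin{prop}\label{p2}
The group $G$ is monomial.
\end{prop}
\begin{proof}
Let $X\le J\Gamma$. Its normal subgroup $X\cap JN$ is abelian of odd order. The quotient embeds in $R$, which is abelian-by-supersolvable and has cyclic Sylow subgroups for odd primes. So the linear characters of $X\cap JN$ extend to their inertia groups (\cite{IM}, 6.26 and 11.22), and $X$ is monomial. As $V$ is abelian, it follows that $G/Z=V\rtimes(J\Gamma/Z)$ is monomial.

The remaining characters of $G$ are $\Phi\beta$ with $\beta\in\I(J\Gamma\,|\,\zeta)$. We claim that $\beta$ is induced from a linear character $\lambda$ of some $JU$, where $Z\le U\le\Gamma$ and $U$ contains no conjugate of $L$. Granting this, let $C/Z$ be a Lagrangian given by Lemma \ref{lag}. The character $\Phi\lambda$ of $EJU$ lies over $\mu_C$, whose inertia group has index $|E:C|=\Phi(1)$. Its Clifford correspondent is therefore linear, and it induces $\Phi\beta$.

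If $\beta$ lies over a nontrivial $\nu\in\I(J)$, we can take $U$ inside the monomial group $\Gamma_\nu$, which contains no conjugate of $ta$. So let $\beta\in\I(\Gamma)$. Write $\beta=(m\gamma)^\Gamma$ with $m\in\I(N)$ and $\gamma\in\I(R_m\,|\,\zeta)$. If $\gamma$ is induced from a linear character of a subgroup $S$ containing no conjugate of $ta$, then $U=NS$ will do. We may therefore assume $ta\in R_m$, so that $m=(c_1v,c_2v)$ with $c_1,c_2\in\F_3$.

If $c_1=c_2$, then $R_m=O_m\times D$. If $c_1=-c_2\ne0$, then $R_m=\langle t\rangle\times\langle a,kd\rangle$. The faithful irreducible character of the dihedral factor is induced from $\langle d,z\rangle$ or $\langle kd,z\rangle$ respectively. In both cases we can take $S\le\ker\epsilon$.

Otherwise we may conjugate $m$ to $m_0$. Then $\gamma$ is a linear character of $R_1$, and $\beta(1)=24$. Put
\[U=(w^\perp\oplus\F_3^3)\rtimes\big(\langle b,t\rangle\times\langle a,z\rangle\big),\]
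a subgroup of index 24. Since $bv=v+w$, there is a linear character $\lambda$ of $U$ with $\lambda(b)=1$ which agrees with $m_0\gamma$ on $U\cap NR_1$. Mackey's formula and the degrees give $\lambda^\Gamma=\beta$.

Suppose $U$ contained a conjugate of $L$. After conjugating by a power of $b$, we would find a conjugate of $n_0$ in $w^\perp\oplus\F_3^3$ inverted by $t$. As $w^\perp=\langle v,w\rangle$, its first component would lie in $\langle w\rangle$. But each component of a conjugate of $n_0$ has exactly one or two nonzero coordinates. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $\gamma\in\I(R_1\,|\,\zeta)$, and put $\beta=(m_0\gamma)^\Gamma$ and $\chi=\Phi\beta$. The element $k$ carries $m_0\gamma$ to its complex conjugate, so $\chi$ is real. Suppose that $\chi=\lambda^G$ with a strong inductive chain $H_0\le\dots\le H_n=G$, and put $\theta_i=\lambda^{H_i}$.

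We have $Z\le H_0$, and since $7\nmid\chi(1)$ we may assume $J\le H_0$. As $N_G(J)=J\Gamma$, the Frattini argument gives $H_i=E_iJU_i$, where $E_i=H_i\cap E$ and $U_i=H_i\cap\Gamma$. Write $\theta_i^{EJU_i}=\Phi\beta_i$. Each $\beta_i$ induces $\beta$, so it is trivial on $J$, and we regard it as a character of $U_i$. Let $S_i$ be the image of $U_i$ in $R$.

\step{1} \emph{$\beta_0$ is linear and $U_0$ contains no conjugate of $L$.}

The element $j_1j_2$ fixes exactly one coset of $H_0$ in $EJU_0$, because it has no nontrivial fixed point on $E/E_0$. Evaluating $\lambda^{EJU_0}=\Phi\beta_0$ at this element gives $\beta_0(1)=1$. Hence $|E:E_0|=\Phi(1)$. Also $E_0$ is abelian, since $\lambda(z)=-1$. So $E_0/Z$ is a $JU_0$-invariant Lagrangian, and Lemma \ref{lag} applies.

\step{2} \emph{$S_0=\Sigma\times\langle a,z\rangle$ with $\Sigma\le O$ of order $6$, and $-m_0$ is not in the $(\Sigma\times D)$-orbit of $m_0$.}

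The constituents of the irreducible character $\beta_0^{NU_0}$ on $N$ form one $S_0$-orbit, which is a coset of $Y=\I(N/(N\cap U_0))$. After conjugating the chain by an element of $R$, this coset is $m_0+Y$. Then
\[24=|\Gamma:U_0|=|R:S_0|\,|Y|=|R:S_0\cap R_1| .\]
So $R_1\le S_0$, with index $|Y|\in\{1,3\}$. If $|Y|=1$, then $U_0=NR_1\ge L$, contrary to step 1. Hence $R_1$ is a Sylow 2-subgroup of index 3 in $S_0$, which gives the stated form of $S_0$.

The orbit in question is $(m_0+Y)\cup d(m_0+Y)$. Its second part lies in the second summand of $N$. If its first part contained $-m_0$, it would contain 0, which is impossible.

\medskip
The subgroup $\Sigma$ is maximal and self-normalizing in $O$. Let $i$ be the last index with $S_i\cap O=\Sigma$. Then $i<n$ and $O\le S_{i+1}$.

\step{3} \emph{$\theta_{i+1}$ is real.}

The group $N\cap U_{i+1}$ is an $O$-submodule of index at most 3 in $N$, so it equals $N$. Thus $U_{i+1}$ contains $NR_1$ and $k$. The character $\beta_{i+1}$ lies over $m_0$ and induces $\beta$. By the Clifford correspondence it equals $(m_0\gamma)^{U_{i+1}}$, which is real.

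Put $C=C_E(E_{i+1})\le E_0$. Then $\lambda_C=\mu_C$, and the inertia group of $\mu_C$ in $EJU_{i+1}$ is $H_{i+1}$. So $\theta_{i+1}$ is the Clifford correspondent of the real character $\Phi\beta_{i+1}$ over the real character $\mu_C$, and it is real.

\step{4} \emph{The contradiction.}

By Lemma \ref{stable} and step 3, some $g\in N_G(H_i)$ carries $\theta_i$ to its complex conjugate. By the Frattini argument we may take $g\in N_G(J)=J\Gamma$, and hence $g\in\Gamma$. Then $g$ normalizes $U_i$ and $\beta_i^g=\overline{\beta_i}$. Inducing to $NU_i$ and restricting to $N$, we see that $g$ maps the $S_i$-orbit of $m_0$ to that of $-m_0$. Both $S_i$ and the image of $g$ in $R$ normalize $S_i\cap O=\Sigma$, so they lie in $\Sigma\times D$. This contradicts step 2. Together with Proposition \ref{p2}, this proves the theorem.
\end{proof}

\section{Questions}
Question 2 of \cite{BK2} asks if generalized strongly monomial groups of odd order must be supermonomial. The example of Huang and Hua settles this after a short argument.

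\begin{prop}
The monomial group of odd order in \emph{\cite{HH}, Theorem B}, which is not supermonomial, is generalized strongly monomial.
\end{prop}
\begin{proof}
By its construction (\cite{HH}, section 4), the group is $A\rtimes X$, where $A$ is abelian and $X$ has a Sylow tower. Its irreducible characters are induced from the characters $\nu\beta$ of $AX_\nu$, with $\nu\in\I(A)$ and $\beta\in\I(X_\nu)$. Monomiality passes to Clifford correspondents over an abelian normal subgroup (\cite{IM}, Problem 6.11), so each $X_\nu$ is monomial. A monomial group with a Sylow tower is generalized strongly monomial (\cite{BK2}, section 7), so $\beta$ has a strong inductive chain.

Multiply its subgroups by $A$ and its characters $\beta_i$ by $\nu$. A Galois automorphism fixing $\nu\beta_i$ fixes both factors, so by Lemma \ref{stable} we obtain a strong inductive chain for $\nu\beta$. Finally, a character of a solvable group is generalized strongly monomial if one of its Clifford correspondents is (\cite{BK2}, Proposition 2).
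\end{proof}

Questions 1 and 3 of \cite{BK2} are not answered here. The second of these reads as follows.
\begin{quote}
Question A: Must a monomial group of odd order be generalized strongly monomial?
\end{quote}
The construction of section 5 depends on characteristic 2 in Lemma \ref{lag}. By \cite{HH} and \cite{BK2}, a counterexample of odd order would have Fitting length at least 4. Theorem \ref{t1} also leaves one point undecided.
\begin{quote}
Question B: Can the derived length and the Fitting length be preserved by one and the same embedding?
\end{quote}

\end{document}
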